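\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\mathcal E}
\newcommand{\iid}{\mathrm{iid}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Online linear optimization with arbitrary sets of actions]{Online linear optimization with coordinatewise bounded gains and arbitrary sets of actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A learner repeatedly picks a point of a convex set $K\subset\R^d$ and competes with the best fixed point against gain vectors from $[-1,1]^d$. The classical bounds determine the minimax regret of this game up to a factor $\sqrt{\ln d}$. An optimal regularizer is known to exist, but its general construction takes exponential time.

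We give an entropy-like formula that determines the minimax regret, for every $K$ and every horizon, up to a factor $O(\sqrt{\ln\ln d})$. The upper bound is attained by a coordinatewise regularizer. For a combinatorial set of actions $X\subset\{0,1\}^d$ the formula is a concave program over the convex hull of $X$, and the strategy runs in polynomial time given a linear optimization oracle. An explicit example shows that the factor $\sqrt{\ln\ln d}$ is exact for this formula. We also prove that, on every $K$, an i.i.d.\ adversary is optimal up to a factor $O(\ln\ln d)$.
\end{abstract}

\maketitle

\section{Introduction}

In online linear optimization a learner chooses points $x_1,\dots,x_T$ of a convex set $K\subset\R^d$ and receives the gains $\langle g_t,x_t\rangle$, where the vectors $g_t$ are chosen by an adversary. Prediction with expert advice is the case of a simplex. Online choice of paths, matchings or spanning trees is the case $K=\conv X$ with $X\subset\{0,1\}^d$. The minimax regret $R_T(K)$ grows like $\sqrt T$, and the difficulty lies in its dependence on $K$.

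Several general answers are known, but they are implicit. A.~Rakhlin, K.~Sridharan and A.~Tewari~\cite{RST} expressed the regret, up to a constant, as a supremum over binary trees of depth $T$. N.~Srebro, K.~Sridharan and A.~Tewari~\cite{SST} proved that a nearly optimal regularizer exists. For symmetric sets, K.~Gatmiry, J.~Schneider and S.~Jegelka~\cite{GSJ} computed a regularizer that is optimal up to a constant in time $\exp(O(d^2\ln d))$. They describe understanding the optimal regularizer of a given instance as a major open problem.

We study this problem for gains bounded in each coordinate, $g_t\in[-1,1]^d$. For coordinatewise bounded losses, W.~Koolen, M.~Warmuth and J.~Kivinen~\cite{KWK} proved that their Component Hedge algorithm is optimal for a list of particular sets $X$. J.-Y.~Audibert, S.~Bubeck and G.~Lugosi~\cite{ABL} found the regret of the worst $X$, and showed that exponential weights over $X$ can lose a factor $\sqrt d$. Under the different normalization $|\langle g_t,x\rangle|\le1$, Z.~Fan, A.~Maiti, K.~Jamieson, L.~Ratliff and G.~Farina~\cite{FMJRF} proved that exponential weights are within $O(\sqrt{\ln d})$ of the optimum for every $X$. In our setting, the best explicit estimate for all sets that we are aware of has the same gap:
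\begin{equation}\label{eq_old}
cD\sqrt T\le R_T(K)\le CD\sqrt{T\ln(2d)}.
\end{equation}
Here $D$ is the $\ell_1$-diameter of $K$, and the upper bound comes from the exponentiated gradient method~\cite{KW}. Both ends of~(\ref{eq_old}) are attained.

In this paper the gap is reduced from $\sqrt{\ln d}$ to $\sqrt{\ln\ln d}$ for every convex $K$ and every $T$. For $K=\conv X$ the result says that, up to this factor, the minimax regret equals
$$
\max_{p\in K}\ \sum_{i=1}^d q_i\min\Big\{T,\sqrt{T\ln(e/q_i)}\Big\},\qquad q_i=\min\{p_i,1-p_i\}.
$$
The main point is the lower bound: it holds whatever constraints tie the coordinates together. We also show that such constraints can lower the regret by a factor of order $\sqrt{\ln\ln d}$, so the comparison cannot be improved.

\section{Online linear optimization: main definitions}

Let $K\subset\R^d$ be nonempty, compact and convex, and let $T\ge1$. At each round $t=1,\dots,T$ the learner selects $x_t\in K$ as a function of $g_1,\dots,g_{t-1}$, and then observes $g_t\in[-1,1]^d$. Put $G_t=g_1+\dots+g_t$ and $G_0=0$. The minimax regret is
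$$
R_T(K)=\inf\ \sup_{g_1,\dots,g_T}\Big(\max_{x\in K}\langle G_T,x\rangle-\sum_{t=1}^T\langle g_t,x_t\rangle\Big),
$$
where the infimum is over the strategies of the learner. If $K=\conv X$, a point $x_t$ is implemented by playing a random element of $X$ with mean $x_t$.

If the gains are random and $\E(g_t\mid g_1,\dots,g_{t-1})=0$, then every strategy has zero expected gain. Hence
\begin{equation}\label{eq_random}
R_T(K)\ge\E\max_{x\in K}\langle G_T,x\rangle.
\end{equation}
We write $R_T^{\iid}(K)$ for the supremum of the right-hand side over i.i.d.\ symmetric gains. Thus $R_T^{\iid}(K)\le R_T(K)$.

\begin{remark}
Suppose all points of $K$ have the same sum of coordinates, as for spanning trees or perfect matchings. Then the game with losses in $[0,1]^d$ has regret exactly $R_T(K)/2$. For other sets only our upper bounds carry over to nonnegative losses.
\end{remark}

\subsection{The regularizer and the entropy of a set}
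Define
$$
\Lambda(u)=\min\{T,\,1+\ln(1+u)\}\quad(u\ge0),\qquad
\theta(u)=1+\int_0^{|u|}\sqrt{\Lambda(v)}\,dv\quad(u\in\R).
$$
The function $\theta$ is even and convex. Apart from the truncation at $T$, it is essentially the root-logarithmic regularizer that J.~Negrea, B.~Bilodeau, N.~Campolongo, F.~Orabona and D.~Roy~\cite{NBCOR} used for expert advice. We have
\begin{equation}\label{eq_theta}
\tfrac23(1+|u|)\sqrt{\Lambda(|u|)}\le\theta(u)\le1+|u|\sqrt{\Lambda(|u|)}.
\end{equation}
The right inequality holds because $\Lambda$ is nondecreasing. For the left one, note that $(1+u)\sqrt{\Lambda(u)}$ equals $1$ at zero, and its derivative is at most $\sqrt\Lambda+1/(2\sqrt\Lambda)\le\frac32\sqrt\Lambda$.

For a center $z\in\R^d$ and weights $w\in(0,\infty)^d$ put
$$
F_{z,w}(x)=\sum_{i=1}^d w_i\,\theta\Big(\frac{x_i-z_i}{w_i}\Big),\qquad
\Ent_T(K)=\inf_{z,w}\ \max_{x\in K}F_{z,w}(x).
$$
Each summand is the perspective of a convex function, so $F_{z,w}(x)$ is jointly convex in $(x,z,w)$. The probability measures on $K$ form a weakly compact convex set. Sion's minimax theorem~\cite{Sion} therefore gives
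\begin{equation}\label{eq_dual}
\Ent_T(K)=\sup_\xi\ \inf_{z,w}\E F_{z,w}(\xi),
\end{equation}
where $\xi$ ranges over random vectors with values in $K$. If $K=\conv X$ with $X$ finite, the maximum of $F_{z,w}$ is attained on $X$, and~(\ref{eq_dual}) also holds with $X$-valued $\xi$.

\section{The results}

Throughout the paper
$$
L=\min\big\{\lceil T/2\rceil,\ 1+\lfloor\log_2d\rfloor\big\},\qquad \kappa=1+\ln L.
$$
In particular, $\kappa=O(\ln\ln d)$ as $d\to\infty$, uniformly in $T$.

\subsection{Arbitrary convex sets}

\begin{theorem}\label{th_main}
For every nonempty compact convex $K\subset\R^d$ and every $T\ge1$,
$$
\frac{\sqrt T\,\Ent_T(K)}{21\sqrt\kappa}\le R_T(K)\le7\sqrt T\,\Ent_T(K).
$$
Moreover, for any $z,w$ the strategy that selects $x_t$ by maximizing
\begin{equation}\label{eq_strategy}
\langle G_{t-1},x\rangle-\sqrt T\,F_{z,w}(x)
\end{equation}
over $K$ has regret at most $7\sqrt T\max_KF_{z,w}$.
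\end{theorem}

So a regularizer described by $2d$ numbers is always within $O(\sqrt{\ln\ln d})$ of the best strategy. The adversary also has a simple nearly optimal strategy.

\begin{theorem}\label{th_iid}
For every $K$ and $T$ we have $R_T(K)\le140\,\kappa\,R_T^{\iid}(K)$.
\end{theorem}

The upper bound in Theorem~\ref{th_main} is proved in Section~\ref{sect_upper}. The lower bound and Theorem~\ref{th_iid} are proved in Section~\ref{sect_lower}.

\subsection{Combinatorial sets}
For $p\in[0,1]$ let $q=\min\{p,1-p\}$ and
$$
h(p)=q\sqrt{\min\{T,\ln(e/q)\}},\qquad h(0)=h(1)=0.
$$
This function is concave. For a nonempty $X\subset\{0,1\}^d$ set
$$
W_T(X)=\max_{p\in\conv X}\ \sum_{i=1}^dh(p_i).
$$

\begin{theorem}\label{th_comb}
If $K=\conv X$, then $\frac15W_T(X)\le\Ent_T(K)\le3W_T(X)$. Consequently,
$$
\frac{\sqrt T\,W_T(X)}{105\sqrt\kappa}\le R_T(K)\le21\sqrt T\,W_T(X).
$$
\end{theorem}

This theorem is proved in Subsection~\ref{subsect_comb}. There we also explain how to run the strategy in polynomial time, and show that the upper bound is exact up to a constant when the symmetries of $X$ are transitive on the coordinates. The lower bound is attained as well.

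\begin{theorem}\label{th_sharp}
For infinitely many $d$ there is a set $X\subset\{0,1\}^d$ such that
$$
0<R_T(\conv X)\le\frac{68}{\sqrt\kappa}\sqrt T\,W_T(X)\qquad\text{for all }T\ge\log_2d.
$$
\end{theorem}

For these $T$ the number $\kappa$ is of order $\ln\ln d$. The sets are constructed in Section~\ref{sect_example}.

\begin{remark}
The function $h$ also governs the variation $\E\sum_{t\le T}|M_t-M_{t-1}|$ of a $[0,1]$-valued martingale starting at $p$. J.-F.~Mertens and S.~Zamir~\cite{MZ} found the asymptotics of its maximum. F.~Sandomirskiy~\cite[Proposition~4.1]{San} bounded it by a constant times $p\min\{T,\sqrt{T\ln(1/p)}\}$. Summing his bound over the coordinates and using minimax duality~\cite{AABR} gives a nonconstructive proof of $R_T(\conv X)=O(\sqrt T\,W_T(X))$.
\end{remark}

\section{The regret: upper bounds}\label{sect_upper}

We start with the standard estimate for following the regularized leader, in a form that allows inexact maximization. For a convex function $\Phi$ write
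$$
\delta\Phi(\pi,\pi')=\Phi(\pi)+\Phi(\pi')-2\Phi\Big(\frac{\pi+\pi'}2\Big)\ge0.
$$

\begin{lemma}\label{lm_ftrl}
Let $P$ be a compact convex set, let $A$ be a linear map with $AP=K$, and let $\Phi$ be continuous and convex on $P$. Suppose that
$$
\|A\pi'-A\pi\|_1-\delta\Phi(\pi,\pi')\le b\qquad\text{for all }\pi,\pi'\in P.
$$
If $\pi_t$ maximizes $\Psi_t(\pi)=\langle G_{t-1},A\pi\rangle-\Phi(\pi)$ over $P$ up to an error $\gamma\ge0$, then the strategy $x_t=A\pi_t$ has regret at most
$$
\max_P\Phi-\min_P\Phi+Tb+(2T+1)\gamma.
$$
\end{lemma}

\begin{proof}
Define $\pi_{T+1}$ by the same rule. Comparing $\pi_t$ with the midpoint of $\pi_t$ and $\pi_{t+1}$, we get
$$
\Psi_t(\pi_{t+1})\le\Psi_t(\pi_t)-\delta\Phi(\pi_t,\pi_{t+1})+2\gamma.
$$
Add $\langle g_t,A\pi_{t+1}\rangle$ to both sides. Since $\|g_t\|_\infty\le1$,
$$
\Psi_{t+1}(\pi_{t+1})\le\Psi_t(\pi_t)+\langle g_t,x_t\rangle+b+2\gamma.
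$$
Now sum over $t$. It remains to note that $\Psi_1(\pi_1)\le-\min_P\Phi$, and that $\langle G_T,A\pi\rangle\le\Phi(\pi)+\Psi_{T+1}(\pi_{T+1})+\gamma$ for all $\pi\in P$.
\end{proof}

The useful property of $\theta$ is that its values control the term $b$.

\begin{lemma}\label{lm_scalar}
For all $u,u'\in\R$,
$$
|u'-u|-\sqrt T\,\delta\theta(u,u')\le\frac3{\sqrt T}\big(\theta(u)+\theta(u')\big).
$$
\end{lemma}

\begin{proof}
Let $m=\max\{|u|,|u'|\}$. We bound the left-hand side by $3\theta(m)/\sqrt T$. If $\Lambda(m)=T$, then~(\ref{eq_theta}) gives $|u'-u|\le2m\le3\theta(m)/\sqrt T$.

Suppose $\Lambda(m)<T$. For $0<|v|\le m$ we have, again by~(\ref{eq_theta}),
$$
\theta''(v)=\frac1{2(1+|v|)\sqrt{\Lambda(|v|)}}\ge\frac1{3\theta(m)},
$$
and $\theta'$ jumps upward at zero. Hence $\delta\theta(u,u')\ge(u'-u)^2/(12\theta(m))$. The maximum of $y-\sqrt T\,y^2/(12\theta(m))$ over $y$ is $3\theta(m)/\sqrt T$.
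\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th_main}]
Let $M=\max_KF_{z,w}$ and $\Phi=\sqrt T\,F_{z,w}$. For $x,x'\in K$ apply Lemma~\ref{lm_scalar} to $(x_i-z_i)/w_i$ and $(x_i'-z_i)/w_i$, multiply by $w_i$, and sum over $i$. This gives the assumption of Lemma~\ref{lm_ftrl} with $P=K$, the identity map $A$, and $b=6M/\sqrt T$. Since $0\le\Phi\le M\sqrt T$ on $K$, the regret is at most $7M\sqrt T$.
\end{proof}

\section{The regret: lower bounds}\label{sect_lower}

By~(\ref{eq_dual}), if $\Ent_T(K)$ is much larger than the diameter, then $K$ carries a random vector whose coordinates have heavy tails. Independent copies of this vector take their large values on almost disjoint sets of coordinates, and the adversary can exploit this. The alternative between a good weight and almost disjoint vectors is familiar from H.~Rosenthal's work on subspaces of $L^p$~\cite{Ros}. We need it in a quantitative form at all scales at once.

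Let $D$ be the $\ell_1$-diameter of $K$. We assume $D>0$, since otherwise $\Ent_T(K)=R_T(K)=0$. H\"older's inequality gives
\begin{equation}\label{eq_holder}
\E|Z|\ge(\E Z^2)^{3/2}(\E Z^4)^{-1/2}.
\end{equation}
In particular, $\E|Z|\ge\sqrt{n/3}$ if $Z$ is a sum of $n$ independent fair signs.

Take $x,x'\in K$ with $\|x-x'\|_1=D$, and let $g_t=\varepsilon_t\sign(x-x')$, where the $\varepsilon_t$ are independent fair signs. Then $\E\max\{\langle G_T,x\rangle,\langle G_T,x'\rangle\}=\frac D2\E|\sum_t\varepsilon_t|$. Hence
\begin{equation}\label{eq_diam}
R_T(K)\ge R_T^{\iid}(K)\ge D\sqrt{T/12}.
\end{equation}

\subsection{Tails of a random action}
Let $\xi$ be a random vector in $K$ and put $\eta=\xi-\E\xi$. Fix positive weights with $w_i\ge\E|\eta_i|$. For $j\ge1$ define
$$
\tau_j=\sum_{i=1}^d\E\Big(|\eta_i|\,\one\{|\eta_i|>2^{j+2}w_i\}\Big).
$$

\begin{lemma}\label{lm_tails}
If $z=\E\xi$ and $w_i=\E|\eta_i|+D/d$, then
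$$
\E F_{z,w}(\xi)\le4D+\sqrt2\sum_{j=1}^L\frac{\tau_j}{\sqrt j}.
$$
\end{lemma}

\begin{proof}
Since $z\in K$, we have $\|\eta\|_1\le D$. Thus $\sum_iw_i\le2D$ and $|\eta_i|/w_i\le d$.

Let $0\le u\le d$, and let $J$ be the number of $j\in\{1,\dots,L\}$ with $u>2^{j+2}$. If $J<L$, then $u\le2^{J+3}$, so $\Lambda(u)\le J+4$. If $J=L$, then $2^{L+2}<d$. In this case $L=\lceil T/2\rceil$, so $\Lambda(u)\le T\le2J$. In both cases
$$
\sqrt{\Lambda(u)}\le2+\sqrt{2J}\le2+\sqrt2\sum_{j=1}^L\frac{\one\{u>2^{j+2}\}}{\sqrt j}.
$$
By~(\ref{eq_theta}), $F_{z,w}(\xi)\le\sum_iw_i+\sum_i|\eta_i|\sqrt{\Lambda(|\eta_i|/w_i)}$. Substitute the last estimate and take expectations.
\end{proof}

Fix $j$, put $n=2^j$, and take independent copies $\eta^1,\dots,\eta^n$ of $\eta$. Let $C_{i,k}$ be the event that $|\eta_i^k|>4nw_i$, while $|\eta_i^l|\le4nw_i$ for all $l\ne k$. For a fixed $i$ these events are disjoint. Set
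$$
\alpha_i=\E\big(|\eta_i^1|\one_{C_{i,1}}\big),\qquad
\beta_i=\E\big(|\eta_i^2|\one_{C_{i,1}}\big).
$$

\begin{lemma}\label{lm_disjoint}
$\sum_i\big(\alpha_i-(n-1)\beta_i\big)\ge\tau_j/2$.
\end{lemma}

\begin{proof}
Fix $i$. Let $a$ be the $i$-th summand of $\tau_j$, and let $r$ be the probability that $|\eta_i|>4nw_i$. Then $4nw_ir\le a\le w_i$, and in particular $r\le1/(4n)$. By independence,
$$
\alpha_i=a(1-r)^{n-1}\ge\frac{3a}4,\qquad \beta_i\le rw_i\le\frac a{4n}.\qedhere
$$
\end{proof}

\subsection{Halving a random sample}
The first adversary halves a finite subset of $K$ repeatedly. Martingales of this kind were used to bound the maximal variation on a simplex by A.~Neyman~\cite{Ney} and F.~Sandomirskiy~\cite{San}. Each halving is decided by a majority over a block of rounds, as in the lower bound of S.~Ben-David, D.~P\'al and S.~Shalev-Shwartz~\cite{BPS}. Here the subset is an i.i.d.\ sample, and the block lengths depend on the tails $\tau_j$.

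\begin{proposition}\label{prop_tree}
If $1\le N\le\lceil T/2\rceil$, then
$$
R_T(K)\ge\Big(\frac T{24}\sum_{j=1}^N\tau_j^2\Big)^{1/2}.
$$
\end{proposition}

\begin{proof}
Let $V=\sum_{j\le N}\tau_j^2$. We may assume $V>0$. Put $T_j=\lceil T\tau_j^2/(2V)\rceil$. Then $\sum_jT_j<T/2+N\le T+\frac12$, so $\sum_jT_j\le T$.

Place $2^N$ independent copies of $\xi$ at the leaves of a complete binary tree of height $N$. For a vertex $v$ let $x(v)\in K$ be the average over the leaves below $v$.

The adversary walks down from the root in phases $j=N,\dots,1$. Phase $j$ starts at a vertex $v_j$ of height $j$ with children $v_j^+$ and $v_j^-$. Let
$$
Y_j=\tfrac12\big(x(v_j^+)-x(v_j^-)\big).
$$
For $T_j$ rounds the adversary plays $g_t=\varepsilon_t\sign Y_j$, where the $\varepsilon_t$ are fresh fair signs. Let $Z_j$ be the sum of these signs. Let $\sigma_j=\sign Z_j$, with a fresh fair coin used if $Z_j=0$. The walk moves to the child $v_j^{\sigma_j}$. After the last phase all gains are zero.

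The gains have zero conditional mean, so~(\ref{eq_random}) applies. Let $x^*\in K$ be the point at the final leaf. The signs $\sigma_j$ are fair, independent, and independent of the sample. Given the sample and everything up to the end of phase $j$, the mean of $x^*$ is therefore $x(v_j)+\sigma_jY_j$. The pair $(Z_j,\sigma_j)$ is independent of $(x(v_j),Y_j)$, and $\E Z_j=0$. Thus
$$
\E\langle G_T,x^*\rangle=\sum_{j=1}^N\E\big\langle Z_j\sign Y_j,\ x(v_j)+\sigma_jY_j\big\rangle=\sum_{j=1}^N\E|Z_j|\cdot\E\|Y_j\|_1.
$$

Since the path is independent of the sample, $Y_j$ is distributed as $\frac1n\sum_{k=1}^n\pm\eta^k$, where $n=2^j$ and half of the signs are positive. The absolute value of the $i$-th coordinate of this vector is at least
$$
\frac1n\sum_{k=1}^n\one_{C_{i,k}}\Big(|\eta_i^k|-\sum_{l\ne k}|\eta_i^l|\Big).
$$
Lemma~\ref{lm_disjoint} now gives $\E\|Y_j\|_1\ge\tau_j/2$. Hence
$$
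R_T(K)\ge\sum_{j=1}^N\sqrt{\frac{T_j}3}\cdot\frac{\tau_j}2\ge\sqrt{\frac{TV}{24}}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th_main}]
Take any $\xi$ and choose $z,w$ as in Lemma~\ref{lm_tails}. Since $\sum_{j\le L}1/j\le\kappa$, the Cauchy--Schwarz inequality, (\ref{eq_diam}) and Proposition~\ref{prop_tree} give
$$
\E F_{z,w}(\xi)\le4D+\sqrt{2\kappa}\Big(\sum_{j\le L}\tau_j^2\Big)^{1/2}
\le\big(4\sqrt{12}+\sqrt{48\kappa}\big)\frac{R_T(K)}{\sqrt T}.
$$
The coefficient is at most $21\sqrt\kappa$. It remains to apply~(\ref{eq_dual}).
\end{proof}

\subsection{Independent gains}
An i.i.d.\ adversary can exploit any single scale.

\begin{proposition}\label{prop_iid}
If $1\le j\le T$, then $R_T^{\iid}(K)\ge\frac14\sqrt{jT}\,\tau_j$.
\end{proposition}

\begin{proof}
Index the $n=2^j$ copies $\eta^k$ by $k\in\{-1,1\}^j$. At each round draw, independently, a uniform $r_t\in\{1,\dots,j\}$ and a fair sign $\varepsilon_t$. Define
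$$
g_{t,i}=\varepsilon_t\sum_kk_{r_t}\one_{C_{i,k}}\sign\eta_i^k.
$$
Given the sample, these gains are i.i.d., symmetric, and lie in $[-1,1]^d$.

Put $Z_r=\sum_t\varepsilon_t\one\{r_t=r\}$ and $S_k=\sum_rk_rZ_r$. Then
$$
G_{T,i}=\sum_kS_k\one_{C_{i,k}}\sign\eta_i^k,\qquad\sum_kS_k=0.
$$
Choose $k^*$ as a function of $(Z_r)$ so that $S_{k^*}=\sum_r|Z_r|$. The point $\E\xi+\eta^{k^*}$ belongs to $K$, and $\E G_T=0$. Averaging over the sample gives $R_T^{\iid}(K)\ge\E\langle G_T,\eta^{k^*}\rangle$.

For $k\ne l$ the number $\beta_i'=\E(\one_{C_{i,k}}\eta_i^l\sign\eta_i^k)$ does not depend on $k,l$, and $|\beta_i'|\le\beta_i$. The sample is independent of $(Z_r)$. Using $\sum_{k\ne k^*}S_k=-S_{k^*}$ and Lemma~\ref{lm_disjoint}, we obtain
$$
\E\langle G_T,\eta^{k^*}\rangle=\E S_{k^*}\cdot\sum_i(\alpha_i-\beta_i')\ge\frac{\tau_j}2\,j\,\E|Z_1|.
$$
Finally, $\E Z_1^2=T/j$ and $\E Z_1^4\le T/j+3(T/j)^2\le4(T/j)^2$. So~(\ref{eq_holder}) gives $\E|Z_1|\ge\frac12\sqrt{T/j}$.
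\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_iid}]
By~(\ref{eq_dual}), Lemma~\ref{lm_tails}, (\ref{eq_diam}) and Proposition~\ref{prop_iid},
$$
\sqrt T\,\Ent_T(K)\le\Big(4\sqrt{12}+4\sqrt2\sum_{j\le L}\frac1j\Big)R_T^{\iid}(K)\le20\,\kappa\,R_T^{\iid}(K).
$$
Combine this with the upper bound in Theorem~\ref{th_main}.
\end{proof}

\subsection{Combinatorial sets}\label{subsect_comb}

\begin{proof}[Proof of Theorem~\ref{th_comb}]
Use~(\ref{eq_dual}) with $X$-valued $\xi$. The infimum splits over the coordinates, and each $\xi_i$ is a Bernoulli variable. The vector $\E\xi$ ranges over $K$. So it suffices to show that, for each $p\in[0,1]$, the function
$$
f(z,w)=(1-p)\,w\,\theta\Big(\frac zw\Big)+p\,w\,\theta\Big(\frac{1-z}w\Big),\qquad z\in\R,\ w>0,
$$
satisfies $h(p)/5\le\inf f\le3h(p)$. By symmetry let $p=q\le\frac12$. If $q=0$, then $\inf f=0$, so let $q>0$.

By~(\ref{eq_theta}), $f(0,q)\le q+q\sqrt{\Lambda(1/q)}$. Since $1+\ln(1+1/q)\le2\ln(e/q)$, this is at most $(1+\sqrt2)h(p)$.

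For the lower bound, note that $f(z,w)\ge w$ and $h(p)\le\sqrt q$. This settles the case $w\ge\sqrt q/2$. Suppose $w<\sqrt q/2$. One of $|z|$ and $|1-z|$ is at least $\frac12$, so~(\ref{eq_theta}) gives
$$
f(z,w)\ge q\,w\,\theta\Big(\frac1{2w}\Big)\ge\frac q3\sqrt{\Lambda(q^{-1/2})}\ge\frac{h(p)}{3\sqrt2}\ge\frac{h(p)}5.\qedhere
$$
\end{proof}

\begin{remark}
Suppose $X$ has at least two points and linear functions can be maximized over $X$ in polynomial time. Then regret $O(\sqrt\kappa\,R_T(K))$ is achievable in time polynomial in $d$ and $T$.

Indeed, here $1\le D\le d$, so Lemma~\ref{lm_tails} uses only $z\in[0,1]^d$ and $w\in[1/d,2]^d$. Applying the minimax theorem to this box shows that the minimum of $\max_KF_{z,w}$ over it is at most $21\sqrt{\kappa/T}\,R_T(K)$. On $\{0,1\}^d$ the function $F_{z,w}$ coincides with an affine function. Hence one oracle call evaluates the convex function $(z,w)\mapsto\max_KF_{z,w}$ and gives a subgradient.

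The ellipsoid method~\cite{GLS} then finds $(z,w)$ within a factor $2$ of the minimum. It also maximizes~(\ref{eq_strategy}) up to $\gamma=1/T$ and writes the result as a convex combination of points of $X$. By Lemma~\ref{lm_ftrl} the inexactness adds at most $3$ to the regret, which is $O(R_T(K))$ by~(\ref{eq_diam}).
\end{remark}

\begin{remark}
Suppose $X$ has at least two points and is invariant under a transitive group of permutations of the coordinates. By concavity, $W_T(X)$ is attained at a constant vector $(p,\dots,p)$. Let $\xi$ be an $X$-valued vector with this mean, and take $w_i=2q$. Then $D\ge\E\|\eta\|_1\ge dq$, and $\tau_j\ge dq/2$ whenever $2^{j+4}q<1$. Now~(\ref{eq_diam}) and Proposition~\ref{prop_tree} give $R_T(K)\ge c\sqrt T\,d\,h(p)$ with an absolute constant $c>0$. So for such $X$ the regret is of order $\sqrt T\,W_T(X)$.
\end{remark}

\section{A set with small regret}\label{sect_example}

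In this section we prove Theorem~\ref{th_sharp}. The set has $s$ groups of coordinates with very different densities, and each group contributes about equally to $W_T(X)$. The adversary cannot profit from all the groups at the same time. To show this, we regularize the distribution on $X$ instead of its mean.

\subsection{The set and its properties}
Fix $s\ge1$. For $r=1,\dots,s$ put
$$
\ell_r=4^r,\qquad q_r=2^{-\ell_r},\qquad N_r=2^{\ell_r-r}.
$$
Let $\F$ be the field with $n=2^{\ell_s}$ elements, and choose subsets $B_r\subset\F$ of size $q_rn$. The coordinates are the tuples $(r,a,b,c)$ with $a,b\in\F$ and $1\le c\le N_r$. Their number $d=n^2\sum_rN_r$ lies between $n^2$ and $n^3$. The set $X$ consists of the vectors $x^k$, $k\in\F$, where
$$
x^k_{(r,a,b,c)}=\one\{ak+b\in B_r\}.
$$
For $v\in\R^{\F}$ write $Av=\sum_kv_kx^k$.

\begin{lemma}\label{lm_W}
If $T\ge4^s$, then $W_T(X)\ge n^2s/2$.
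\end{lemma}

\begin{proof}
The average of all the $x^k$ equals $q_r$ at every coordinate $(r,a,b,c)$ with $a\ne0$. Also $N_rh(q_r)\ge N_rq_r\sqrt{\ell_r\ln2}=\sqrt{\ln2}$. Hence $W_T(X)\ge n(n-1)s\sqrt{\ln2}\ge n^2s/2$, since $n\ge16$.
\end{proof}

\begin{lemma}\label{lm_norm}
Let $\pi$ be a probability vector on $\F$ with positive entries, and let $\lambda_k=\ln(e/\pi_k)$. If $\sum_kv_k=0$, then
$$
\|Av\|_1\le7n^2\sqrt Q,\qquad\text{where }\ Q=\sum_k\frac{v_k^2}{\pi_k\lambda_k}.
$$
\end{lemma}

\begin{proof}
Fix $r$ and let $(a,b)$ be uniform on $\F^2$. The variables $\zeta_k=\one\{ak+b\in B_r\}-q_r$ are centered and pairwise independent, with $\E|\zeta_k|\le2q_r$ and $\E\zeta_k^2\le q_r$. Since $\sum_kv_k=0$, group $r$ contributes $n^2N_r\E|\sum_kv_k\zeta_k|$ to $\|Av\|_1$.

Let $H_r=\{k:\pi_k>q_r^2\}$. Use the first moment on $H_r$ and the second moment outside it. As $N_rq_r=2^{-r}$, we get
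\begin{equation}\label{eq_split}
\frac{\|Av\|_1}{n^2}\le2\sum_r2^{-r}\sum_{k\in H_r}|v_k|+\sum_r2^{-r}q_r^{-1/2}\Big(\sum_{k\notin H_r}v_k^2\Big)^{1/2}.
\end{equation}
Note that $\ln(e/q_r^2)\le2\ell_r$.

If $k\in H_r$, then $\lambda_k\le2\ell_r$, that is, $2^{-r}\le\sqrt{2/\lambda_k}$. Summing a geometric series gives $\sum_{r:\,k\in H_r}2^{-r}\le2\sqrt{2/\lambda_k}$. By the Cauchy--Schwarz inequality, the first term in~(\ref{eq_split}) is at most
$$
4\sqrt2\sum_k\frac{|v_k|}{\sqrt{\lambda_k}}\le4\sqrt{2Q}.
$$

The function $u\ln(e/u)$ increases on $(0,1]$. So $\pi_k\lambda_k\le2\ell_rq_r^2$ for $k\notin H_r$, and $\sum_{k\notin H_r}v_k^2\le2\ell_rq_r^2Q$. The second term in~(\ref{eq_split}) is therefore at most $\sum_r\sqrt{2q_rQ}\le\sqrt Q$. Finally, $4\sqrt2+1<7$.
\end{proof}

\subsection{The strategy}

\begin{proof}[Proof of Theorem~\ref{th_sharp}]
On the simplex $P$ of probability vectors on $\F$ consider
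$$
\Phi_0(\pi)=\sum_k\varphi(\pi_k),\qquad\varphi(u)=-u\ln\ln(e/u),\qquad\varphi(0)=0.
$$
The Shannon entropy of $\pi$ is at most $\ln n$, so Jensen's inequality gives
$$
0\le-\Phi_0(\pi)\le\ln(1+\ln n)\le s\ln4.
$$
With $\lambda=\ln(e/u)$ we have $\varphi''(u)=\frac1{u\lambda}+\frac1{u\lambda^2}\ge\frac1{u\lambda}$. By Lemma~\ref{lm_norm}, the second derivative of $\Phi_0$ in a direction $v$ tangent to $P$ is at least $\|Av\|_1^2/(49n^4)$ in the relative interior of $P$. Therefore
$$
\delta\Phi_0(\pi,\pi')\ge\frac{\|A\pi'-A\pi\|_1^2}{196\,n^4},
$$
and by continuity this holds on all of $P$.

Lemma~\ref{lm_ftrl} applies to $\Phi=\omega\Phi_0$, $\omega>0$, with $b=49n^4/\omega$. Hence
$$
R_T(\conv X)\le\min_{\omega>0}\Big(\omega s\ln4+\frac{49n^4T}\omega\Big)\le17n^2\sqrt{sT}.
$$
If $T\ge\log_2d$, then $T\ge4^s$, and Lemma~\ref{lm_W} bounds the right-hand side by $34\sqrt{T/s}\,W_T(X)$. It remains to observe that $\kappa\le1+\ln(1+3\cdot4^s)\le4s$. The regret is positive by~(\ref{eq_diam}).
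\end{proof}

\section{Concluding remarks}

The cube of gains can be replaced by any centered zonoid. If the gains lie in a zonotope $B[-1,1]^m$, where $B$ is a $d\times m$ matrix, then the game is equivalent to ours with the set of actions $B^\top K\subset\R^m$. By a theorem of M.~Talagrand~\cite{Tal}, every centered zonoid in $\R^d$ lies between $Z$ and $2Z$ for a zonotope $Z$ with $m=O(d\ln(2d))$ generators. So Theorems~\ref{th_main} and~\ref{th_iid} apply with losses of the same order. Our proofs say nothing about general convex sets of gains, where the problem of~\cite{GSJ} is not addressed.

Theorem~\ref{th_sharp} shows that $\Ent_T$ and $W_T$ do not determine the regret up to a constant. It does not exclude a different efficiently computable quantity that does. The regularizer in Section~\ref{sect_example} depends on the whole distribution on $X$, and we expect that such a quantity would have to do the same. For general convex $K$ we have also not given an efficient way to find the parameters $z$ and $w$.

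Finally, we do not know the exact order of the largest ratio $R_T(K)/R_T^{\iid}(K)$. A factor $\ln\ln d$ appears in a related comparison by S.~Montgomery-Smith and M.~Talagrand~\cite{MST}, between the cotype~$2$ constant and the $(2,1)$-summing norm of an operator on $\ell_\infty^d$.

\end{document}
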